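\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\pw}{\operatorname{pw}}
\newcommand{\ctw}{\operatorname{ctw}}
\newcommand{\MD}{\textnormal{\textsc{Metric Dimension}}}
\newcommand{\VC}{\textnormal{\textsc{Vertex Cover}}}

\title{The Exact Thresholds for Metric Dimension in\\
Pathwidth and Bag-Connected Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that \MD{} is NP-complete on planar bipartite graphs of pathwidth three with a feedback vertex set of size two, and solvable in polynomial time on graphs of pathwidth two.
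Hardness was previously known from pathwidth four onwards.
These results settle questions of Benoit and of Tale.
Chakraborty, Ordyniak, and Siebertz proved hardness for graphs that simultaneously have treewidth three, bag-connected treewidth three, and pathwidth at most four.
We extend their theorem to a dichotomy: for any other fixed bounds on these three parameters, the problem is polynomial as soon as one bound is smaller than theirs.
\end{abstract}

\section{Introduction}

A vertex $s$ of a connected graph $G$ \emph{distinguishes} two vertices if they are at different distances from $s$.
A \emph{resolving set} contains a distinguishing vertex for every pair of distinct vertices, and the \emph{metric dimension} $\dim(G)$ is the size of a smallest one~\cite{Slater,HM}.
The problem \MD{} asks whether $\dim(G)\le k$ for given $G$ and $k$.

\MD{} is NP-complete~\cite{GJ}, but has polynomial algorithms on trees~\cite{KRR} and on outerplanar graphs~\cite{DPSV}.
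It is fixed-parameter tractable by tree-length plus maximum degree~\cite{BFGR}, and by treewidth on chordal graphs~\cite{BDP}.

For pathwidth, the problem is W[1]-hard~\cite{BP}, also when the feedback vertex set number is added to the parameter~\cite{GKMST}.
Tale asked whether it is NP-complete when both are constant~\cite{Tale}.
Li and Pilipczuk established NP-hardness at pathwidth $24$~\cite{LP}.
Benoit established it at treewidth two and pathwidth five, lowered to four in another version of the same preprint, and asked for the least pathwidth at which the problem is hard~\cite{Benoit}.

The \emph{bag-connected treewidth} $\ctw(G)$ is the least width of a tree decomposition whose bags all induce connected subgraphs~\cite{DM}.
The work closest to ours is that of Chakraborty, Ordyniak, and Siebertz~\cite{COS}.
Their main theorem gives NP-completeness on planar graphs with $\tw(G)=\ctw(G)=3$ and no induced cycle longer than four.
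These graphs have path decompositions of width at most four that are \emph{prefix-connected}, meaning that every initial union of bags is connected.
We first lower the pathwidth to three.

\begin{theorem}\label{thm:main}
\MD{} is NP-complete on the graphs $G$ with the following three properties:
\begin{itemize}
\setlength{\itemsep}{1pt}
\item $G$ is planar and bipartite.
\item Deleting two vertices turns $G$ into a disjoint union of caterpillars. In particular, $G$ has a feedback vertex set of size two.
\item $G$ has a prefix-connected path decomposition of width three.
\end{itemize}
The two vertices and the decomposition may be supplied with the input.
\end{theorem}

This answers Tale's question.
Our graphs have long induced cycles and unbounded bag-connected treewidth, unlike those of~\cite{COS}.
The second theorem shows that this is unavoidable, and that pathwidth three is optimal, unless $\mathrm P=\mathrm{NP}$.

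\begin{theorem}\label{thm:alg}
For every fixed $\ell\ge1$, a minimum resolving set of a connected graph $G$ can be computed in polynomial time in each of the following cases.
\begin{itemize}
\setlength{\itemsep}{1pt}
\item[\textnormal{(I)}] $\tw(G)\le2$, and any two vertices joined by three internally disjoint paths are at distance at most $\ell$.
\item[\textnormal{(II)}] $\pw(G)\le3$ and $\ctw(G)\le\ell$.
\end{itemize}
\end{theorem}

Case~I contains the outerplanar graphs, the graphs of pathwidth two, and the graphs of treewidth two with bounded bag-connected treewidth.
We obtain two dichotomies.

\begin{corollary}\label{cor:dichotomy}
Fix positive integers $a,b,c$.
\begin{enumerate}
\setlength{\itemsep}{1pt}
\item On graphs with $\pw(G)\le b$, \MD{} is NP-complete if $b\ge3$, and polynomial otherwise.
\item On graphs with $\tw(G)\le a$, $\pw(G)\le b$ and $\ctw(G)\le c$, it is NP-complete if $a\ge3$, $b\ge4$ and $c\ge3$, and polynomial otherwise.
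\end{enumerate}
\end{corollary}

The first item answers Benoit's question.
The hardness half of the second item is the main theorem of~\cite{COS}, and the other half says that none of its three width bounds can be lowered.
In particular, bag-connected treewidth two is polynomial.
We do not decide the complexity for graphs that have treewidth two, pathwidth three, and unrestricted bag-connected treewidth.

Our reduction follows the scheme of~\cite{COS}: tails share two boundary vertices, forced landmarks leave selected pairs unresolved, and the remaining landmarks form a vertex cover.
The new ingredient is a tail that is a caterpillar and encodes a set of grid points.
The algorithm builds on two known ideas.
D\'iaz et al.~\cite{DPSV} represent many landmarks by extreme ones and restrict the neighbors of a vertex that all landmarks reach through it.
Belmonte et al.~\cite{BFGR} classify vertices by their relative distances to a bag.

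\section{Preliminaries}

Graphs are finite and simple, and instances of \MD{} are connected and have at least two vertices.
We write $d(u,v)$ for distance and $\tau(F)$ for the vertex cover number of $F$.
The \emph{boundary} $\partial C$ of a vertex set $C$ consists of the vertices outside $C$ with a neighbor in $C$.
A connected set $C$ is thus a component of $G-\partial C$.
We use standard facts about tree and path decompositions, including that $\tw(G)\le2$ exactly when $G$ has no $K_4$ minor.

The members of a candidate set $Z$ are called \emph{landmarks}.
We write $y\equiv_Z y'$ if no landmark distinguishes $y$ and $y'$.
As in~\cite{COS}, two leaves with a common neighbor form a \emph{forcing pair}, and that neighbor is a \emph{forcing vertex}.
Any resolving set meets every forcing pair.

For a nonempty vertex set $X$, put
\[
 d_X(s,y)=\min_{x\in X}\bigl(d(s,x)+d(x,y)\bigr).
\]
Then $d_X(s,y)\ge d(s,y)$, with equality exactly when some shortest $s$--$y$ path meets $X$.
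We say that $s$ \emph{reaches $y$ via $x$} if $d(s,y)=d(s,x)+d(x,y)$.
In that case, $s$ also reaches every vertex of a shortest $x$--$y$ path via $x$.

A vertex $y$ is \emph{$X$-shadowed} by $Z$ if $d(s,y)=d_X(s,y)$ for all $s\in Z$.
If two $X$-shadowed vertices have the same distance vector to $X$, then no landmark distinguishes them.

\section{The tail construction}\label{sec:tails}

A \emph{bar} is a set $\{\alpha,\dots,\beta\}\times\{h\}$ of grid points.
A \emph{domino} is a set $\{(\alpha,h),(\alpha,h+1)\}$, for which we put $\beta=\alpha$.
Both are called \emph{tiles}.
Consider a family of $N\ge1$ tiles and an integer $D$ such that every tile satisfies $3\le\alpha\le\beta\le D-3$ and $h\ge2$.
We build a graph $H$ and assign a \emph{position} in the grid to each vertex.

Start with two vertices $p$ and $q$ at positions $(0,0)$ and $(D,0)$, attach a forcing pair to each, and put $X=\{p,q\}$.
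For each tile $a$, with parameters $\alpha,\beta,h$, add the following on new vertices.
\begin{itemize}
\setlength{\itemsep}{1pt}
\item Two paths $p,u_1,\dots,u_{D-1},q$ and $p,v_1,\dots,v_{D-1},q$. Both $u_t$ and $v_t$ have position $(t,0)$.
\item A path from $v_1$ to $u_{D-1}$, the \emph{arch}, whose vertices have the positions
\[
 (1,0),(1,1),\dots,(1,h),(2,h),\dots,(D-1,h),(D-1,h-1),\dots,(D-1,0).
\]
\item Forcing pairs at $u_j$ and $v_k$, where $j=D-1-\beta$ and $k=D+1-\alpha$.
\item If $a$ is a domino, one leaf at the arch vertex with position $(\alpha,h)$.
\end{itemize}
Every leaf is positioned one unit above its neighbor.
Note that $2\le j<k\le D-2$.
The vertices added for $a$ form the \emph{tail} $T_a$; see Figure~\ref{fig:tail}.
It is a component of $H-X$ and consists of one path, running from $u_1$ through the arch to $v_{D-1}$, with pendant leaves.

\begin{figure}[ht]
\centering
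\begin{tikzpicture}[x=1.05cm,y=.7cm,font=\small,
  v/.style={circle,draw,fill=white,inner sep=1.4pt}]
\draw (0,0)--(1,.35)--(8.7,.35)--(10,0)--(9,-.35)--(1,-.35)--cycle;
\draw (1,.35)--(1,3)--(9,3)--(9,-.35);
\draw (2.8,-1.2)--(3,-.35)--(3.2,-1.2);
\draw (6.8,1.2)--(7,.35)--(7.2,1.2);
\foreach \t in {1,...,9}{\node[v] at (\t,-.35){};\node[v] at (\t,3){};}
\foreach \t in {1,2,3,4,5,6,7,8,8.7}{\node[v] at (\t,.35){};}
\foreach \i in {1,2}{\node[v] at (1,\i){};\node[v] at (9,\i){};}
\foreach \t in {2.8,3.2}{\node[v] at (\t,-1.2){};}
\foreach \t in {6.8,7.2}{\node[v] at (\t,1.2){};}
\foreach \t in {4,5,6}{\node[v,fill=black] at (\t,3){};}
\node[v,label=left:$p$] at (0,0){};
\node[v,label=right:$q$] at (10,0){};
\node[above right] at (1,.35){$v_1$};
\node[below] at (9,-.4){$u_9$};
\node[below left] at (2.9,-.35){$u_j$};
\node[above left] at (6.9,.35){$v_k$};
\end{tikzpicture}
\caption{The tail of the bar $\{4,5,6\}\times\{3\}$ for $D=10$. Its shadowed vertices are black. The leaves at $p$ and $q$ are not drawn.}
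\label{fig:tail}
\end{figure}

\begin{lemma}\label{lem:distances}
If $y$ has position $(t,i)$, then $d(p,y)=t+i$ and $d(q,y)=D-t+i$.
Hence, if $s$ has position $(t',i')$, then
\begin{equation}\label{eq:via}
 d_X(s,y)=i+i'+\min\{t+t',\,2D-t-t'\}.
\end{equation}
\end{lemma}

\begin{proof}
Every edge is a unit step in the grid, which gives both lower bounds.
From $p$, every vertex can be reached by steps to the right and upwards.
Indeed, the left side and the top of an arch are entered at $v_1$, and its right side is entered at $u_{D-1}$.
The argument for $q$ is symmetric.
\end{proof}

In the rest of this section, \emph{shadowed} means $X$-shadowed by the set of all forcing vertices.

\begin{lemma}\label{lem:tile}
A vertex of $T_a$ is shadowed if and only if its position lies in the tile $a$.
Each point of $a$ is the position of exactly one vertex of $T_a$.
\end{lemma}

\begin{proof}
Only the two forcing vertices inside $T_a$ matter.
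Let $\rho$ denote distance in the tree $T_a$.
For $s,y\in T_a$ we have $d(s,y)=\min\{\rho(s,y),d_X(s,y)\}$.
So $y$ is shadowed exactly when $\rho(s,y)\ge d_X(s,y)$ for both $s=u_j$ and $s=v_k$.

Suppose $y$ is one of the $u_t$ or lies on the right side of the arch, and has position $(t,i)$.
Then $\rho(u_j,y)=|t-j|+i$, which is less than $d_X(u_j,y)$ by~\eqref{eq:via}.
Symmetrically, $v_k$ excludes the vertices $v_t$ and the left side of the arch.
If $y$ is the arch vertex at $(t,h)$, then
\[
 \rho(u_j,y)=h+2D-2-j-t,\qquad \rho(v_k,y)=h+k+t-2.
\]
By~\eqref{eq:via}, the first value is at least $d_X(u_j,y)$ exactly when $t\le D-1-j=\beta$.
The second is at least $d_X(v_k,y)$ exactly when $t\ge D+1-k=\alpha$.
Finally, a leaf is shadowed exactly when its neighbor is.
The last assertion is immediate from the construction.
\end{proof}

\begin{lemma}\label{lem:collisions}
Let $S_0$ consist of one leaf from each forcing pair.
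Two distinct vertices are not distinguished by $S_0$ if and only if they are shadowed vertices of different tails with the same position.
\end{lemma}

\begin{proof}
A vertex of $S_0$ is distinguished from all others and is not a shadowed vertex of a tail.
On pairs outside $S_0$, a selected leaf has the same effect as its forcing vertex.
By Lemma~\ref{lem:distances}, $p$ and $q$ distinguish vertices with different positions.
It remains to consider two vertices outside $S_0$ with a common position.
Both must lie in tails.

Within one tail, the only such pairs are $u_t,v_t$.
Here $d(u_j,u_t)=|t-j|$.
A path from $u_j$ to $v_t$ meets $X$ or traverses the arch, so it is longer.

Now let $y\in T_a$ and $y'\in T_b$ with $a\ne b$.
Vertices outside these two tails do not distinguish $y$ and $y'$.
For $s\in T_a$ we have
\begin{equation}\label{eq:other}
 d(s,y')=d_X(s,y')=d_X(s,y).
\end{equation}
So the forcing vertices of $T_a$ fail to distinguish the pair exactly when $y$ is shadowed.
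The same holds for $T_b$ and $y'$.
\end{proof}

\section{The reduction}

Let $I$ be the intersection graph of the tiles.

\begin{theorem}\label{thm:value}
The graph $H$ satisfies $\dim(H)=2N+2+\tau(I)$.
\end{theorem}

\begin{proof}
A resolving set $S$ contains at least $2N+2$ leaves of forcing pairs.
If tiles $a$ and $b$ share a point, consider the vertices of $T_a$ and $T_b$ at that position.
By Lemmas~\ref{lem:tile} and~\ref{lem:collisions}, no leaf of a forcing pair distinguishes them.
Neither does a vertex outside $T_a\cup T_b$.
The tails in which $S$ has a vertex outside the forcing pairs therefore give a vertex cover of $I$.
This proves the lower bound.

For the upper bound, take $S_0$ and a minimum vertex cover of $I$.
For each tile $a$ in the cover, add the arch vertex $z$ of $T_a$ at $(\alpha,h)$.
A shadowed vertex $y\in T_a$ at $(t,i)$ satisfies
\[
 d(z,y)\le(t-\alpha)+(i-h)<d_X(z,y).
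\]
By~\eqref{eq:other}, $z$ distinguishes $y$ from each vertex of another tail at the same position.
This handles every pair left by Lemma~\ref{lem:collisions}.
\end{proof}

\begin{lemma}\label{lem:tiles-hard}
\VC{} is NP-hard on intersection graphs of tiles, even when the tiles are given and their coordinates are polynomially bounded.
\end{lemma}

\begin{proof}
\VC{} is NP-hard on planar graphs~\cite{GJS}.
For a planar graph $F$, one can compute in polynomial time a \emph{visibility representation} with integer coordinates of size $O(|V(F)|)$~\cite{RT,TT}.
In it, the vertices are pairwise disjoint horizontal segments.
Each edge is a vertical segment that joins the segments of its ends and meets no other horizontal segment.

Number the edges $0,\dots,m-1$, where we may assume $m\ge1$.
Move edge $i$ from its column $x$ to column $mx+i$.
Replace each horizontal range $[x_1,x_2]$ by $[mx_1,mx_2+m-1]$.
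Incidences are unchanged, and different edges now use different columns.
Then double all row numbers.

Take the horizontal segments as bars.
If an edge $e$ runs in column $x$ from row $h$ to row $h+2g_e$, replace it by the $2g_e$ dominoes $\{(x,i),(x,i+1)\}$ with $h\le i<h+2g_e$.
The intersection graph is $F$ with each edge $e$ subdivided $2g_e$ times.
Subdividing an edge twice raises the vertex cover number by one, so $\tau(I)=\tau(F)+\sum_e g_e$.
\end{proof}

\section{Structural properties of the construction}

\begin{lemma}\label{lem:structure}
The graph $H$ has the three properties listed in Theorem~\ref{thm:main}, and the path decomposition can be computed in polynomial time.
\end{lemma}

\begin{proof}
The parity of the coordinate sum of a position is a proper two-coloring.
A tail together with $p$, $q$ and an auxiliary edge $pq$ is, apart from leaves, a subdivision of $K_4$ with branch vertices $p,q,v_1,u_{D-1}$.
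Gluing these planar graphs along $pq$ gives a planar graph, so $H$ is planar.
The components of $H-X$ are the tails, which are caterpillars, and four isolated vertices.

Let $x_1=u_1,x_2,\dots$ be the main path of a tail.
List the bags $X\cup\{x_i,x_{i+1}\}$ in order.
For each leaf $f$ at $x_i$, insert $X\cup\{x_i,f\}$ between the two path bags containing $x_i$.
Concatenate these lists over all tails, and append a bag $X\cup\{f\}$ for each leaf $f$ at $p$ or $q$.
Finally, delete $q$ from the bags preceding the first occurrence of $u_{D-1}$ in the first tail.
The result is a path decomposition of width three.
Its first bag is connected, and the vertices of each later bag are joined within that bag to earlier vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Membership in NP is clear.
Translate the tiles from Lemma~\ref{lem:tiles-hard} and choose a polynomially bounded $D$ so that the assumptions of Section~\ref{sec:tails} hold.
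Then $H$ has polynomial size, and the theorem follows from Theorem~\ref{thm:value} and Lemma~\ref{lem:structure}.
\end{proof}

\section{Graphs below the thresholds}

This section proves Theorem~\ref{thm:alg}.
We use dynamic programming over vertex sets with small boundary.
The difficulty lies in the unresolved pairs with one vertex on each side of a boundary.
We show that only polynomially many sets of such pairs can arise from partial solutions that may still be completed.

Put $n=|V(G)|$, and let $O(1)$ denote a quantity bounded in terms of $\ell$.
For Case~II we use the following result, stated as Lemma~6.3 in~\cite{COS}: if $c=\ctw(G)$, then a bag-connected tree decomposition of width $O(c^2)$ can be computed in time $2^{O(c^2)}n^{O(1)}$.
After increasing $\ell$, we may thus fix such a decomposition of width at most $\ell$.
Its bags have diameter at most $\ell$.

A nonempty set $X$ is \emph{small} if $|X|\le2$ in Case~I, and if $X$ is contained in a bag in Case~II.
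We fix a vertex $r$ and look for a smallest resolving set containing $r$.
In Case~II, we root the decomposition at a bag containing $r$.

\subsection{Distances across a separator}

An \emph{$X$-core} of a set $S$ is a subset $R\subseteq S$ with the following property.
For all vertices $y,y'$, if $d_X(s,y)=d_X(s,y')$ holds for every $s\in R$, then it holds for every $s\in S$.
Put $\kappa=2$ in Case~I and $\kappa=(2\ell+1)^{\ell+1}$ in Case~II.

\begin{lemma}\label{lem:core}
If $X$ is small, then every set $S$ has an $X$-core of size at most $\kappa$.
\end{lemma}

\begin{proof}
Two vertices have the same \emph{profile} at $X$ if their distance vectors to $X$ differ by a constant vector.
They then impose the same condition on $y,y'$.
In Case~II there are at most $\kappa$ profiles, and we keep one vertex for each.

In Case~I, write $X=\{p,q\}$, allowing $p=q$, and put $\delta(s)=d(s,q)-d(s,p)$.
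Then
\[
 d_X(s,y)-d(s,p)=\min\{d(p,y),\,d(q,y)+\delta(s)\}.
\]
The difference of two functions of the form $t\mapsto\min\{\alpha,\beta+t\}$ is monotone, so its zeros form an interval.
Hence two vertices of $S$ that maximize and minimize $\delta$ form a core.
\end{proof}

\begin{lemma}\label{lem:opposite}
Let $y\equiv_Z y'$ and $s,s'\in Z$.
Suppose a shortest $s$--$y$ path visits $u$ and then $v$, and a shortest $s'$--$y'$ path visits $v'$ and then $u'$.
Then
\[
 d(u,v)+d(v',u')\le d(u,u')+d(v,v').
\]
In particular, if $u=u'$ and $v=v'$, then $u=v$.
\end{lemma}

\begin{proof}
We have $d(s,u)+d(u,v)+d(v,y)=d(s,y')\le d(s,u)+d(u,u')+d(u',y')$.
Likewise, $d(s',v')+d(v',u')+d(u',y')=d(s',y)\le d(s',v')+d(v',v)+d(v,y)$.
Add the two inequalities.
\end{proof}

\begin{lemma}\label{lem:bag}
Suppose a connected graph has a bag-connected tree decomposition of width at most $c$.
Let $X\ne\varnothing$ lie in a bag, and let $z$ be at distance more than $2c$ from $X$.
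Then some bag avoids $X\cup\{z\}$ and meets every $X$--$z$ path.
\end{lemma}

\begin{proof}
Let $B_0$ be a bag containing $X$, and let $B_1$ be the bag containing $z$ that is closest to $B_0$ in the tree.
Let $B$ be the next bag from $B_1$ towards $B_0$.
Then $z\notin B$, and $B\cap B_1$ meets every $X$--$z$ path.
Every vertex of $B$ is therefore within distance $2c$ of $z$, so $B$ avoids $X$.
\end{proof}

\subsection{Pieces}

A \emph{piece} is a connected set $C$ with $r\notin C$ that satisfies the following condition.
\begin{itemize}
\setlength{\itemsep}{1pt}
\item In Case~I, $|\partial C|\le2$ and $G-C$ is connected.
\item In Case~II, the topmost bag meeting $C$ contains $\partial C$.
\end{itemize}
The components of $G-r$ are pieces.
A piece is \emph{short} if any two vertices of its boundary are at distance at most $\ell$.
In Case~II, all pieces are short.

\begin{lemma}\label{lem:spine}
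In Case~I, let $C$ be a piece with two boundary vertices $p,q$.
There are $m\ge2$ and vertices $p=c_0,c_1,\dots,c_m=q$, with $c_1,\dots,c_{m-1}\in C$, such that the following hold.
\begin{itemize}
\setlength{\itemsep}{1pt}
\item Each component of $C-\{c_1,\dots,c_{m-1}\}$ is a short piece whose boundary is $\{c_i\}$ or $\{c_{i-1},c_i\}$ for some $1\le i\le m$.
\item No edge other than $pq$ joins two nonconsecutive vertices $c_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $J$ be the subgraph induced by $C\cup\{p,q\}$, with the edge $pq$ removed if it is present.
Let $c_0,\dots,c_m$ be the vertices common to all $p$--$q$ paths of $J$, in their order along such a path.
If $m=1$, Menger's theorem gives two internally disjoint $p$--$q$ paths in $J$.
A path in $C$ between their interiors and a $p$--$q$ path in $G-C$ complete a subdivision of $K_4$.
Hence $m\ge2$.

No edge of $J$ and no component joins $c_i$ to $c_j$ with $j\ge i+2$, since it would bypass $c_{i+1}$.
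Each component has a neighbor among $c_1,\dots,c_{m-1}$, because $C$ is connected.
This gives the form of the boundaries.

Fix a component $C'$ with index $i$.
Take a $p$--$q$ path of $J$, remove its part between $c_{i-1}$ and $c_i$, and close it up through $G-C$.
This gives a $c_{i-1}$--$c_i$ path $Q$ that contains every $c_j$ and avoids all components with index $i$.
So $G-C'$ is connected.
If $c_{i-1}$ and $c_i$ are nonadjacent, no single vertex separates them in $J$, by the choice of the $c_j$.
They are then joined by two internally disjoint paths through components with index $i$.
Together with $Q$, these give three such paths, and so $d(c_{i-1},c_i)\le\ell$.
\end{proof}

The $i$th \emph{link} $L_i$ of $C$ is the union of the components with index $i$, together with $c_i$ if $i<m$.
The links partition $C$.

\begin{lemma}\label{lem:pivot}
In every piece $C$ one can find, in polynomial time, a vertex $v$ such that all components of $C-v$ are pieces.
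Unless we are in Case~I with $|\partial C|=2$, these pieces are short and $\partial C\cup\{v\}$ is small.
\end{lemma}

\begin{proof}
In Case~I with $|\partial C|=1$, let $v\in C$ be a neighbor of the boundary vertex.
In Case~I with $|\partial C|=2$, let $v=c_1$.
Each component of $C-v$ is then one of the pieces from Lemma~\ref{lem:spine}, or equals $L_2\cup\dots\cup L_m$.
The latter set has boundary $\{c_1,q\}$ and a connected complement.

In Case~II, let $B$ be the topmost bag meeting $C$ and choose $v\in B\cap C$.
Consider a component $C'$ of $C-v$ and the topmost bag $B'$ meeting it, which is $B$ or lies below $B$.
Each vertex of $\partial C'$ occurs in $B$ and also in a bag at or below $B'$.
Hence it occurs in $B'$.
\end{proof}

A \emph{bundle} is a nonempty union of pieces that all have the same boundary.

\subsection{Shadowed vertices}

Until the end of Section~\ref{sec:cover}, we fix a bundle $L$ and a set $Z\ni r$ of landmarks that distinguishes all pairs of distinct vertices of $L$.
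Shadows are taken with respect to $Z$.
Thus distinct $X$-shadowed vertices of $L$ have distinct distance vectors to $X$.

The next two lemmas are the only points at which the analysis of shadows uses the hypotheses of the two cases.

\begin{lemma}\label{lem:shadowI}
In Case~I, let $X$ be small.
At most seven components of $G-X$ that lie in $L$ contain an $X$-shadowed vertex.
\end{lemma}

\begin{proof}
Vertices adjacent to $X$ have at most six different distance vectors to $X$.
So at most six of the components contain a shadowed vertex adjacent to $X$.
Let $C$ be a component that contains shadowed vertices, none of which is adjacent to $X$.
We show that $\partial C=X$ consists of two vertices that are not joined in $G-C$.
At most one component has this property.

Suppose all landmarks reach some $y\in C$ via the same $x\in X$.
On a shortest $x$--$y$ path, the vertex following the last vertex of $X$ lies in $C$ and is shadowed, which we excluded.
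Hence $X=\{p,q\}$ with $p\ne q$.

Choose a shadowed $y\in C$ with $d(p,y)$ minimum.
Some landmark reaches $y$ via $p$ but not via $q$, and another does the opposite.
Consequently, shortest paths $P$ from $p$ to $y$ and $Q$ from $q$ to $y$ lie in $C$, except for their first vertices.
In particular, $\partial C=X$.
A common vertex of $P$ and $Q$ other than $y$ would be shadowed and closer to $p$, so there is none.

The second vertex $v$ of $Q$ is not shadowed, and hence $v\ne y$.
Choose a landmark $s$ such that no shortest $s$--$v$ path meets $X$.
Then $s\in C$, and $s$ does not reach $y$ via $q$.
So $s$ reaches $y$, and thus every vertex of $P$, via $p$.
It follows that a shortest $s$--$v$ path avoids $P$.
A shortest $s$--$p$ path avoids $q$ and $P-p$, since appending $P$ to it gives a shortest $s$--$y$ path.
The union of these two paths contains a path $R_1$ from $p$ to an inner vertex of $Q$, with all inner vertices in $C\setminus(P\cup Q)$.
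Symmetrically, there is such a path $R_2$ from $q$ to an inner vertex of $P$.

Suppose $G-C$ contains a $p$--$q$ path.
It forms a cycle with $P$ and $Q$.
If $R_1$ and $R_2$ are disjoint, they complete this cycle to a subdivision of $K_4$.
Otherwise, their interiors form a connected set that is disjoint from the cycle and has four neighbors on it.
Both alternatives give a $K_4$ minor.
\end{proof}

For $y\notin X$, call a shortest path from a vertex $x\in X$ to $y$ \emph{direct} if $x$ is its only vertex in $X$.
Let $W_X(y)$ consist of the vertices within distance $\ell$, measured in $G-X$, of a non-initial vertex of a direct path to $y$.

\begin{lemma}\label{lem:shadowII}
Suppose that $|X|=1$, or that we are in Case~II and $X$ is small.
Let $y_1,\dots,y_M\notin X$ be $X$-shadowed vertices such that the sets $W_X(y_i)$ are pairwise disjoint subsets of $L$.
Then $M=O(1)$.
\end{lemma}

\begin{proof}
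Only $O(1)$ shadowed vertices of $L$ are within distance $2\ell$ of $X$, since such vertices have $O(1)$ distance vectors to $X$.
Discard every $y_i$ for which $W_X(y_i)$ contains one of them, and let $y$ be a remaining vertex.

Take a breadth-first search tree rooted at $y$.
For each landmark $s$, choose a vertex $x_s\in X$, as close to $y$ as possible, via which $s$ reaches $y$.
The tree path from $x_s$ to $y$ is direct.
If all $x_s$ were equal, their parent would be shadowed, contrary to the choice of $y$.
This finishes the proof if $|X|=1$.

Otherwise, let $z$ be the lowest common ancestor of the vertices $x_s$.
It is a shadowed vertex of $W_X(y)$, so its distance from $X$ exceeds $2\ell$.
Two of the $x_s$, say $p$ and $q$, have tree paths $P$ and $Q$ to $z$ that meet only in $z$.
Lemma~\ref{lem:bag} gives a connected bag $B$ that meets both paths and avoids $X\cup\{z\}$.
Then $(P\cup Q\cup B)\setminus\{p,q\}$ is a connected subset of $W_X(y)$.
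It contains a cycle, a neighbor of $p$, and a neighbor of $q$.

It suffices to show that each pair $\{p,q\}$ admits at most eight disjoint sets of this kind.
Suppose there are nine, and take a path decomposition of width at most three.
The bags meeting one of the sets form an interval, and each bag belongs to at most four of these intervals.
The intervals can therefore be properly colored with four colors, so three of them are pairwise disjoint.
Some bag of the middle interval contains three vertices of the corresponding cycle.
Both $p$ and $q$ occur in each of the two outer intervals, so this bag contains them as well.
It has at least five vertices, a contradiction.
\end{proof}

\subsection{Covering the active vertices}\label{sec:cover}

A vertex $y\in L$ is \emph{active} if $y\equiv_Z y'$ for some $y'\notin L$.
We call such a vertex $y'$ a \emph{partner} of $y$, and write $A$ for the set of active vertices.
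A \emph{pocket} is a connected subset of $L\setminus Z$ with small boundary.
Our aim is to cover $A$ by $O(1)$ vertices and pockets.
We consider in turn sets arranged in parallel, sets arranged in series, and nested sets.

\begin{lemma}\label{lem:parallel}
If $X$ is small, then only $O(1)$ components of $G-X$ that lie in $L$ meet $A$.
\end{lemma}

\begin{proof}
Let $Z'$ be the set of landmarks in the components that lie in $L$.
Take an $X$-core $R$ of $Z'$ with $|R|\le\kappa$.
Consider one of these components that avoids $R$ and contains an active vertex $y$, with partner $y'$.

All paths from $R$ to $y$ or $y'$ meet $X$, so $d_X(s,y)=d_X(s,y')$ for $s\in R$.
Hence every $s\in Z'$ satisfies
\begin{equation}\label{eq:shadow}
 d_X(s,y)=d_X(s,y')=d(s,y')=d(s,y).
\end{equation}
The other landmarks are separated from $y$ by $X$.
Thus $y$ is $X$-shadowed.
Now apply Lemma~\ref{lem:shadowI} in Case~I.
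In Case~II, apply Lemma~\ref{lem:shadowII}, noting that $W_X(y)$ lies in the component of $y$.
\end{proof}

\begin{lemma}\label{lem:step}
For every piece $C\subseteq L$, the set $A\cap C$ is covered by $O(1)$ vertices, pockets, and short pieces properly contained in $C$.
\end{lemma}

\begin{proof}
Unless we are in Case~I with $|\partial C|=2$, take $v$ from Lemma~\ref{lem:pivot} and apply Lemma~\ref{lem:parallel} to $\partial C\cup\{v\}$.
In the remaining case, consider the links $L_1,\dots,L_m$ of $C$.
Let $w_i$ be the length of a shortest $c_{i-1}$--$c_i$ path with inner vertices in $L_i$, and put $w=\sum_i w_i$.
Deleting one suitable index splits $\{1,\dots,m\}$ into two possibly empty intervals, each of weight at most $w/2$.
Fix one of them.

Let $i<j$ belong to this interval.
The links and $G-C$ are arranged in a ring.
So a path from $L_i$ to $L_j$ either visits $c_i,\dots,c_{j-1}$ in order, or contains a $c_{i-1}$--$c_j$ subpath traversing all links outside $i,\dots,j$.
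Such a subpath has length at least $w/2\ge w_i+\dots+w_j$, and can be replaced by a route through $L_i,\dots,L_j$.
Hence every vertex of $L_i$ is joined to every vertex of $L_j$ by a shortest path visiting $c_i,\dots,c_{j-1}$ in order.

Let $i_1<\dots<i_t$ be the indices in the interval whose links contain landmarks.
We claim that, if $t\ge5$, no link $L_j$ with $i_3\le j\le i_{t-2}$ meets $A$.
Suppose $y\in L_j$ has a partner $y'$.
Some shortest path to $y$ from a landmark in $L_{i_1}$ visits $c_{i_1}$ and then $c_{i_1+1}$.
Some shortest path to $y$ from a landmark in $L_{i_t}$ visits $c_{i_t-1}$ and then $c_{i_t-2}$.
A shortest path to $y'$ from a landmark in $L_{i_3}$ first leaves $C$ at $c_0$ or at $c_m$.
It therefore visits one of these two pairs in the opposite order, contradicting Lemma~\ref{lem:opposite}.

It follows that $A\cap C$ lies in $O(1)$ single links and $O(1)$ runs of consecutive links without landmarks.
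For a single link, $L_i\setminus\{c_i\}$ is a union of short pieces that are components of $G-\{c_{i-1},c_i\}$.
For a run, $(L_i\cup\dots\cup L_j)\setminus\{c_j\}$ is a union of pockets that are components of $G-\{c_{i-1},c_j\}$.
In both situations, Lemma~\ref{lem:parallel} shows that only $O(1)$ of these components meet $A$.
\end{proof}

\begin{lemma}\label{lem:nested}
Let $C_1\supsetneq\dots\supsetneq C_M$ be short pieces in $L$.
Suppose that $C_i\setminus C_{i+1}$ meets $A$ for every $i<M$, and that $C_M$ meets both $A$ and $Z$.
Then $M=O(1)$.
\end{lemma}

\begin{proof}
The boundaries are distinct, since each $C_i$ is a component of $G-\partial C_i$, and they have size $O(1)$.
By the sunflower lemma~\cite{ER}, a sufficiently large family of such sets has a large subfamily in which all pairwise intersections are equal.
Our hypotheses pass to subsequences.
So we may assume that $M\ge2$ and that $\partial C_i\cap\partial C_j=K$ for all $i\ne j$.

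For $v\notin K$, let the \emph{level} $\lambda(v)$ be the number of sets $C_i$ containing $v$.
A path in $G-K$ from level $a$ to level $b>a$ visits distinct vertices of $\partial C_{a+1},\dots,\partial C_b$ in this order, namely its last vertices outside these sets.
In particular, an edge of $G-K$ changes the level by at most one.

Suppose first that $K=\varnothing$.
Take a landmark $s\in C_M$ and an active $y\in C_M$ with partner $y'$.
A shortest $r$--$y$ path runs from level $0$ to level $M$, and a shortest $s$--$y'$ path runs from level $M$ to level $0$.
Apply Lemma~\ref{lem:opposite} with $u,u'\in\partial C_1$ and $v,v'\in\partial C_M$.
This gives $2(M-1)\le2\ell$.

Now let $K\ne\varnothing$.
The set $K$ is small, and in Case~I it is a single vertex.
Every vertex of $K$ is within distance $\ell$ of all vertices of all the boundaries.
Put $\Delta=2\ell+1$.
We use two observations.
\begin{enumerate}
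\item[(a)] If $|\lambda(u)-\lambda(v)|\ge\Delta$, then $d(u,v)=d_K(u,v)$.
Indeed, a shortest path avoiding $K$ has a subpath of length at least $2\ell$ between two boundary vertices, and this subpath can be rerouted through $K$.
\item[(b)] For $y\notin K$, all levels in $W_K(y)$ differ from $\lambda(y)$ by at most $2\ell$.
Indeed, boundary vertices are within distance $\ell$ of the start of a direct path, so the path contains at most $\ell$ of them outside $K$.
The levels on it therefore differ by at most $\ell$.
\end{enumerate}

Let $Z'$ be the set of landmarks of level at least $\Delta$, and take a $K$-core $R$ of $Z'$ with $|R|\le\kappa$.
For each $i<M$, choose an active vertex $y_i$ of level $i$.
All but $O(1)$ of these indices satisfy $i\ge2\Delta$ and $|i-\lambda(s)|\ge\Delta$ for every $s\in R$.

Fix such an index, put $y=y_i$, and let $y'$ be a partner of $y$.
The vertex $y'$ has level $0$ or belongs to $K$.
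By~(a), we have $d(s,y')=d_K(s,y')$ for $s\in Z'$, and $d(s,y)=d_K(s,y)$ for $s\in R$.
The core property now gives~\eqref{eq:shadow}, with $K$ in place of $X$, for every $s\in Z'$.
Each other landmark belongs to $K$ or has level less than $\Delta$, and so it too satisfies $d(s,y)=d_K(s,y)$.
Thus $y_i$ is $K$-shadowed.

Among these indices, keep a most frequent residue class modulo $4\ell+1$.
By~(b), the corresponding sets $W_K(y_i)$ are pairwise disjoint subsets of $C_1\subseteq L$.
Lemma~\ref{lem:shadowII} bounds their number, and hence bounds $M$.
\end{proof}

\begin{lemma}\label{lem:cover}
The set $A$ is covered by $O(1)$ vertices and pockets.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:parallel}, only $O(1)$ of the pieces forming $L$ meet $A$.
By Lemma~\ref{lem:step}, it is therefore enough to cover $A\cap C$ for a short piece $C\subseteq L$ that meets $A$.

Choose an inclusion-minimal short piece $C'$ with $A\cap C\subseteq C'\subseteq C$.
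If $C'$ contains no landmark, it is a pocket and we stop.
Otherwise, apply Lemma~\ref{lem:step} to $C'$ and recurse on the resulting short pieces that meet $A$.
By minimality, each of them misses an active vertex of $C'$.
Along a branch of the recursion, the sets $C'$ that contain landmarks thus satisfy the hypotheses of Lemma~\ref{lem:nested}.
The recursion has depth $O(1)$ and branching $O(1)$.
\end{proof}

\subsection{Counting the states}

\begin{lemma}\label{lem:count}
Let $L$ be a bundle, and let $R\subseteq V(G)\setminus L$ satisfy $r\in R$ and $|R|\le\kappa+1$.
Consider all sets $S\subseteq L$ for which $S\cup R$ distinguishes every pair of distinct vertices of $L$.
They give rise to only $n^{O(1)}$ different relations $\equiv_{S\cup R}$ on $V(G)$.
\end{lemma}

\begin{proof}
Put $Z=S\cup R$ and $X=\partial L$.
We may assume $S\ne\varnothing$.
Let $Z_0$ consist of $R$ and the $X$-core of $S$ constructed in Lemma~\ref{lem:core}.
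Outside $L$, the relations $\equiv_Z$ and $\equiv_{Z_0}$ agree.
If $y$ is active and $y'\notin L$, comparing $y'$ with a partner of $y$ shows that
\begin{equation}\label{eq:partner}
 y\equiv_Z y'\quad\Longleftrightarrow\quad y\equiv_{Z_0}y'.
\end{equation}
So $\equiv_Z$ is determined by $Z_0$ and $A$.

There are $n^{O(1)}$ choices for $Z_0$.
There are also $n^{O(1)}$ choices for a pocket, since it is a component of $G$ minus a small set.
By Lemma~\ref{lem:cover}, it remains to show that, for fixed $Z_0$ and a fixed pocket $P$ meeting $A$, there are $n^{O(1)}$ possibilities for $A\cap P$.

\emph{Case~II.}
Classify the vertices of $S$ by their profiles at both $\partial P$ and $X$.
There are $O(1)$ classes.
Let $Z_1$ consist of $R$ and one vertex from each class.
For $s,s'$ in the same class, the function $d(s,\cdot)-d(s',\cdot)$ is constant on $P$ and constant outside $L$.
An active vertex of $P$ and its partner show that the two constants are equal.
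Thus $A\cap P$ consists of the vertices $y\in P$ with $y\equiv_{Z_1}y'$ for some $y'\notin L$, and is determined by $Z_1$.

\emph{Case~I.}
Write $X=\{p,q\}$ and $\partial P=\{x,x'\}$, allowing equal vertices.
Let $a,b\in S$ be the members of the core, where $a$ maximizes and $b$ minimizes $\delta(s)=d(s,q)-d(s,p)$.
For $s\in S$ and $y'\notin L$, we have
\begin{equation}\label{eq:interpolate}
 d(s,y')=\min\{d(s,p)-d(a,p)+d(a,y'),\ d(s,q)-d(b,q)+d(b,y')\}.
\end{equation}
To see this, expand $d(a,y')$ and $d(b,y')$ through $X$.
Two of the four resulting terms are $d(s,p)+d(p,y')$ and $d(s,q)+d(q,y')$.
The other two exceed these by $\delta(s)-\delta(b)\ge0$ and $\delta(a)-\delta(s)\ge0$, respectively.

Let $A_0$ be the set of $y\in P$ such that $y\equiv_{Z_0}y'$ for some $y'\notin L$.
It depends only on $Z_0$ and $P$, and it contains $A\cap P$.
By~\eqref{eq:partner} and~\eqref{eq:interpolate}, a vertex $y\in A_0$ is active exactly when every $s\in S$ satisfies
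\begin{equation}\label{eq:test}
 d(s,y)=\min\{d(s,p)-d(a,p)+d(a,y),\ d(s,q)-d(b,q)+d(b,y)\}.
\end{equation}
Put $t(y)=d(x',y)-d(x,y)$.
As $P$ contains no landmark, every landmark $z$ satisfies
\[
 d(z,y)-d(x,y)=\min\{d(z,x),\,d(z,x')+t(y)\}.
\]
After subtracting $d(x,y)$, each side of~\eqref{eq:test} therefore has the form $\min\{\alpha,\beta+t(y)\}$, with $\alpha,\beta$ independent of $y$.
As in Lemma~\ref{lem:core}, the equation holds precisely for an interval of values of $t(y)$.
Intersecting these intervals over $s\in S$ gives $A\cap P=\{y\in A_0:t(y)\in J\}$ for an interval $J$.
Since $|t(y)|<n$, there are $O(n^2)$ possibilities.
\end{proof}

\subsection{Putting the algorithm together}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $L\subseteq V(G)\setminus\{r\}$.
A family $\mathcal F$ of subsets of $L$ \emph{represents} $L$ if the following holds.
For every resolving set $S^*$ containing $r$, some $S\in\mathcal F$ has $|S|\le|S^*\cap L|$ and makes $(S^*\setminus L)\cup S$ a resolving set.
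A single vertex $v$ is represented by $\{\varnothing,\{v\}\}$.
If two families represent disjoint sets, the pairwise unions of their members represent the union, as one sees by making the two exchanges in turn.

A family $\mathcal F$ representing a bundle $L$ can be \emph{reduced} as follows.
For each $R\subseteq V(G)\setminus L$ with $r\in R$ and $|R|\le\kappa+1$, consider the sets $S\in\mathcal F$ for which $S\cup R$ distinguishes all pairs in $L$.
Group them by the relation $\equiv_{S\cup R}$, and mark a smallest member of each group.
Retain the sets marked for at least one $R$.
This takes time polynomial in $n^{\kappa}$ and $|\mathcal F|$.
By Lemma~\ref{lem:count}, only $n^{O(1)}$ sets remain.

The reduced family still represents $L$.
Given $S^*$, choose a suitable $S\in\mathcal F$.
Let $R$ consist of $r$ and a $\partial L$-core of $S^*\setminus L$ of size at most $\kappa$.
A pair in $L$ that is distinguished by $S^*\setminus L$ is also distinguished by $R$.
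So $S\cup R$ distinguishes all pairs in $L$.
We have therefore retained a set $S'$ such that $|S'|\le|S|$ and the relations $\equiv_{S'\cup R}$ and $\equiv_{S\cup R}$ coincide.
Since $R\subseteq S^*\setminus L$, the set $(S^*\setminus L)\cup S'$ is resolving.

We now compute a representing family for a piece $C$ recursively.
Take $v$ from Lemma~\ref{lem:pivot} and group the components of $C-v$ by their boundaries.
There are $O(1)$ groups, since all boundaries lie in $\partial C\cup\{v\}$.
Within a group, combine the families of the components one at a time and reduce after each step.
Every intermediate union is a bundle.
Then combine the families of all groups with that of $v$, and reduce the result for the bundle $C$.

Each vertex is chosen as $v$ at most once, so there are $O(n)$ combinations, each taking time $n^{O(1)}$.
Combining the components of $G-r$ in the same way gives a family that represents $V(G)\setminus\{r\}$.
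A smallest member $S$ for which $S\cup\{r\}$ is resolving yields a smallest resolving set containing $r$.
Finally, we try every vertex as $r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
The hardness assertions are Theorem~\ref{thm:main} and Theorem~1.1 of~\cite{COS}.
For the algorithms, we check when Case~I applies.
Let $p$ and $q$ be joined by three internally disjoint paths $P_1,P_2,P_3$.

Suppose $\pw(G)\le2$ and $d(p,q)\ge3$.
Each $P_i$ has an edge $e_i$ that avoids $p$ and $q$.
In a path decomposition of width at most two, choose a bag containing each $e_i$, and renumber so that the bag of $e_2$ is the middle one.
The cycle $P_1\cup P_3$ contains two disjoint paths from $e_1$ to $e_3$, and both meet the middle bag.
That bag has at least four vertices, a contradiction.
Hence graphs of pathwidth at most two fall under Case~I with $\ell=2$.

Suppose $\tw(G)\le2$, $\ctw(G)\le c$ and $d(p,q)>2c$.
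Lemma~\ref{lem:bag} gives a connected set that avoids $p,q$ and meets all three paths.
It contains a path joining the interiors of two of the $P_i$ and otherwise avoiding all three.
This yields a subdivision of $K_4$, a contradiction.
Hence these graphs fall under Case~I with $\ell=2c$.
As $\tw(G)\le\ctw(G)$, this covers both $a\le2$ and $c\le2$ in the second item.
The remaining possibility, $b\le3$, is Case~II.
\end{proof}

The algorithm works unchanged for nonnegative vertex weights, with total weight in place of cardinality.
Outerplanar graphs contain no subdivision of $K_{2,3}$, so they fall under Case~I with $\ell=1$.
Minimum-weight resolving sets of outerplanar graphs can thus be found in polynomial time, a problem that Benoit~\cite{Benoit} lists as open, following~\cite{DPSV}.

\end{document}
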